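\documentclass{article}
\usepackage{amsmath,amssymb}
\def\geqs{\geqslant}
\def\leqs{\leqslant}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Qed{\rule{1ex}{1ex}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\centerline{\large On Hankel matrices with biased entries over large finite fields}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

\begin{quote}
{\bf Abstract.} Let $x_0,\ldots,x_n$ be independent random elements of a field of $q$ elements. Assume that none has probability more than $1-\delta$ of lying at one point, or in one affine image of a proper subfield. We show that if $n\geqs C\log^2q$ and $2m\leqs n+1$, the sequence satisfies a linear recursion of degree $m$ with probability $q^{2m-n-1}$, up to an error of at most $e^{-cn/\log q}$. Here $c,C>0$ depend on $\delta$ alone. For $n=2m$ the Hankel determinant takes each value with probability $1/q$, up to the same error. This proves a corrected form of a conjecture of Elkies, for fields with as many as $e^{c\sqrt n}$ elements. We also find the limiting probability for every nonconstant distribution on a fixed finite field, and show that random integer Hankel and Toeplitz matrices of order $m$ are singular with probability $O(e^{-c\sqrt m})$.
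\end{quote}

{\large\bf Introduction}

Let $k$ be a field of $q$ elements, and let $0\leqs 2m\leqs n+1$. As in \cite{Elkies}, write $H_m$ for the set of $(x_0,\ldots,x_n)\in k^{n+1}$ such that
\be
\sum_{i=0}^m a_ix_{i+j}=0\qquad(0\leqs j\leqs n-m)
\label{rec}
\ee
for some nonzero $(a_0,\ldots,a_m)$. When $n=2m$ this says that the Hankel determinant $D_m=\det(x_{i+j})_{0\leqs i,j\leqs m}$ vanishes. Let $\Pi_m$ be the probability of $H_m$ when the $x_i$ are independent with distributions $\mu_i$. For uniform entries $\Pi_m=q^{2m-n-1}$.\footnote{This count is due to Daykin \cite{Daykin}. See \cite{Elkies,GGR} for other proofs, and \cite{DG} for the count with some initial entries prescribed. Reversing the rows of a Hankel matrix gives a Toeplitz matrix, so our results hold for those too.}
Elkies \cite[Thm.~2]{Elkies} proved that in general
\be
\Pi_m=q^{2m-n-1}+O_{q,\epsilon}\Bigl((1+\epsilon)^nq^{m-n}\prod_{i=0}^n\|\widehat\mu_i\|_1\Bigr).
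\label{elk}
\ee
For square matrices with all $\mu_i=\mu$ this gives $\Pi_m\to1/q$ if $\|\widehat\mu\|_1<q^{1/2}$, which requires $\mu$ to have more than $q^{1/2}$ atoms. He conjectured that $\Pi_m\sim q^{2m-n-1}$ for fixed $k$ and bounded $n/m$, provided the $\mu_i$ stay away from distributions supported on a point or on a multiple of a proper subfield. He also asked about the nonzero values of $D_m$. We know of no published result that weakens his hypothesis.

Call a set $a+bk_0$, with $k_0$ a subfield of $k$ and $b\neq0$, an \textsl{affine subfield}. Say that $\mu$ is \textsl{$\delta$-spread} if it gives mass at most $1-\delta$ to each point and to each affine subfield other than $k$. Our main result (Thm.~2) is that for $\delta$-spread $\mu_i$ and $n\geqs C\log^2q$,
\be
|\Pi_m-q^{2m-n-1}|\leqs e^{-cn/\log q},
\label{main1}
\ee
and, if $n=2m$,
\be
|\Pr(D_m=a)-1/q|\leqs e^{-cn/\log q}\qquad\hbox{for every }a\in k.
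\label{main2}
\ee
The constants do not depend on the field. Thus $\Pi_m\sim q^{2m-n-1}$ as $n\to\infty$ whenever $(n+1-2m)\log^2q$ is at most a small multiple of $n$. Reducing modulo a prime near $e^{c\sqrt m}$, we deduce that a Hankel matrix with independent random signs is singular with probability $O(e^{-c\sqrt m})$. (For distributions very close to uniform, (\ref{elk}) can still be the sharper bound.)

We have changed the conjecture in two ways, and as originally stated it fails on both counts. First, constant sequences give $\Pi_m\geqs(\max\mu)^{n+1}$ for $m\geqs1$, so for nonuniform $\mu$ the ratio $n/m$ cannot be arbitrary. Second, translates of subfields matter: if $q=8$ and $\mu$ is uniform on $\{a,a+1\}$ with $a\neq0,1$, then $\Pr(D_m=0)\to1/4$. Thm.~3 gives the limit in all such cases.

The proof reads the sequence as a random walk on lattices over $k[t^{-1}]$. Real analogues of this walk were used for Diophantine approximation on fractals in \cite{SW,KL,KLW}, and their effective equidistribution was proved in general by B\'enard, He and Zhang \cite{BHZ,BHZ2}. From these last authors we take the plan of first raising the dimension of the walk by projection inequalities, and then passing from large dimension to equidistribution. To control the dependence on $q$ we carry out both steps differently. The first is an entropy argument that needs no discretized projection theorem. The second starts from a bound on Fourier coefficients, as does (\ref{elk}), and shows that the sum of their absolute values shrinks along the walk.

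Throughout, $0<\delta\leqs1/2$ is fixed. Unless we say otherwise, constants depend only on $\delta$, and $c,C$ may change from line to line.

\vspace*{2ex}
{\large\bf Sequences as walks on a space of lattices}

\textbf{Heights and frames.}
Let $F=k((t))$, $\OO=k[[t]]$ and $A=k[t^{-1}]$. Put $|t|=1/q$ and give $F^2$ the maximum norm. Let $K=\mathrm{SL}_2(\OO)$, and let $K_l$ consist of its elements congruent to $1$ mod $t^l$. Fix a unit $\omega\in\OO$; we need $\omega\neq1$ only for Thm.~3. Let $X$ be the set of lattices $gA^2$ with $\det g\in\omega t^{\Z}$, taken up to multiplication by powers of $t$. The unimodular group of matrices with determinant in $t^{\Z}$ acts transitively on $X$.

By the Birkhoff--Grothendieck theorem (see \cite[Ch.~II]{Serre}), each $\Lambda\in X$ is represented by $At^{-h}w+Av$, where the matrix $\kappa$ with columns $w,v$ has entries in $\OO$ and determinant $\omega$, and $h\geqs0$ is unique. We call $h=h(\Lambda)$ the \textsl{height} and $\kappa$ a \textsl{frame} of $\Lambda$. The lattices of height $h$ form one $K$-orbit. The frames of $\Lambda$ form a coset $\kappa\Gamma_h$, where $\Gamma_0=\mathrm{SL}_2(k)$, and for $h\geqs1$ the group $\Gamma_h$ is lower triangular of order $(q-1)q^{h+1}$. So the stabilizer of $\Lambda$ in $K$ has at most $q^{h+3}$ elements. The invariant probability measure $\lambda$ on $X$ gives height $h$ a mass proportional to $1/\#\Gamma_h$; summing the series shows that $\lambda(K\Lambda)\geqs q^{-h-2}$.

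If $h\geqs1$ then $v$ is unique up to $k^*$, and we let $p(\Lambda)\in k\cup\{\infty\}$ be the reduction of $v_1/v_2$. If $h=0$ we put $p(\Lambda)=\infty$. For $y=\sum y_it^i\in\OO$ and $a\in k$ set
$$
u_y=\mat1{-y}01,\qquad g_a=\mat{t^{-1}}001u_a,\qquad
g_{y,i}=g_{y_{i-1}}\cdots g_{y_0}=g_0^i\,u_{y\bmod t^i},
$$
and define
$$
h_i(\Lambda,y)=h(g_{y,i}\Lambda),\qquad e_i(\Lambda,y)=y_i-p(g_{y,i}\Lambda)\in k\cup\{\infty\}.
$$
We call the $y_i$ the digits of $y$. The group $K_1$ acts isometrically on $\OO$ by fractional linear maps.

\textbf{Lemma 1.}
\textsl{i) If $h(\Lambda)=0$ or $a=p(\Lambda)$, then $h(g_a\Lambda)=h(\Lambda)+1$ and $p(g_a\Lambda)\neq\infty$. Otherwise $h(g_a\Lambda)=h(\Lambda)-1$ and $p(g_a\Lambda)=\infty$.}

\textsl{ii) If $\kappa\in K_1$, then $h_i$ and $e_i$ take the same values at $(\kappa\Lambda,\kappa y)$ as at $(\Lambda,y)$.}

\textit{Proof}\/: (i) In the first case there is a frame with $v_1\equiv av_2\bmod t$. Then $(tg_aw,g_av)$ is a frame of $g_a\Lambda$ for the height $h+1$, and $v_2$ is a unit. In the second case $v_1-av_2$ is a unit, so by adding a constant multiple of $v$ to $w$ we can make $w_1\equiv aw_2\bmod t$. Then $(g_aw,tg_av)$ is a frame for the height $h-1$, and $t$ divides the second coordinate of $tg_av$.

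(ii) We have $h_i=h(g_0^iu_y\Lambda)$ and $e_i=-p(g_0^iu_y\Lambda)$. If $\kappa$ has second row $(c,d)$, then
$$
g_0^iu_{\kappa y}\,\kappa\,(g_0^iu_y)^{-1}=\mat{(cy+d)^{-1}}0{t^ic}{cy+d}\in K_1,
$$
and $K_1$ preserves $h$ and $p$.~~\Qed

\textbf{The walk.}
From now on $x_0,x_1,\ldots$ are independent with $\delta$-spread distributions $\mu_0,\mu_1,\ldots$, and $\Lambda_0$ is a fixed lattice of height at most $1$. Put $x=\sum x_it^i$ and $\Lambda_j=g_{x,j}\Lambda_0$, and write $h_j,e_j$ for the values at $(\Lambda_0,x)$. For $d\geqs1$ let $R(j,d)$ be the event that $h_j=d$ and $p(\Lambda_j)\neq\infty$.

\textbf{Lemma 2.}
\textsl{We have $R(j+1,1)=\{h_j=0\}$ and $R(j+1,d+1)=R(j,d)\cap\{e_j=0\}$, and $\Pr R(j,d)\leqs(1-\delta)^{d-1}$. If $j\geqs1$ and $d\equiv h_0+j\bmod2$, then}
\be
\Pr(h_j\geqs d)=\sum_{i=0}^{j-1}\Pr R(j-i,d+i)\leqs\delta^{-1}(1-\delta)^{d-1}.
\label{runs}
\ee

\textit{Proof}\/: The two identities restate Lemma~1(i), and the bound follows by induction. By parity, $\{h_j\geqs d\}$ is the disjoint union of $R(j,d)$ and $\{h_{j-1}\geqs d+1\}$. This gives (\ref{runs}).~~\Qed

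The next lemma is classical. It identifies the walk with the Berlekamp--Massey algorithm \cite{Massey}.

\textbf{Lemma 3.}
\textsl{Let $\Lambda_0=t^{-1}A\oplus A$. Then $(x_0,\ldots,x_n)\in H_m$ if and only if $h_{n+1}\geqs n+2-2m$. In particular $D_m\neq0$ if and only if $h_{2m+1}=0$, and in that case}
\be
D_m=\prod_{j\leqs2m,\ e_j\in k^*}(-1)^{h_j(h_j-1)/2}\,e_j^{h_j}.
\label{det}
\ee

\textit{Proof}\/: The lattice $g_{x,j}\Lambda_0$ consists of the vectors
$$
\bigl(t^{-j}(P-Q\cdot(x\bmod t^j)),\,Q\bigr)\qquad(P\in t^{-1}A,\ Q\in A).
$$
Comparing determinants shows that its shortest nonzero vectors have norm $q^{(j+1-h_j)/2}$. For $j=n+1$, a nonzero vector of norm at most $q^m$ is the same as a nonzero $Q=\sum_{i\leqs m}a_it^{-i}$ satisfying (\ref{rec}). This proves the first claim.

Put $h_{-1}=0$ and $D_{-1}=1$. Between consecutive zeros $2r-1$ and $2m+1$, the height rises to $d=m+1-r$ at time $j=m+r$ and then falls. This $j$ is the only time in the interval with $e_j\in k^*$. A shortest vector at time $j$ has norm $q^r$, and $\deg Q=r$ because $p(\Lambda_j)\neq\infty$. Take $a_r=1$. Then $\sum_ia_ix_{i+l}$ vanishes for $0\leqs l<m$ and equals $e_j$ for $l=m$. For $0\leqs l<d$, replace row $r+l$ of the Hankel matrix by $\sum_ia_i\cdot(\hbox{row }i+l)$. The result is block triangular, and its last block is antitriangular of order $d$ with $e_j$ on the antidiagonal. So $D_m=(-1)^{d(d-1)/2}e_j^dD_{r-1}$.~~\Qed

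\vspace*{2ex}
{\large\bf The entropy of the walk}

The aim of this section is to show that the walk avoids very small sets.

\textbf{Proposition 1.}
\textsl{For each $\epsilon>0$ there is $c=c(\epsilon,\delta)>0$ with the following property. Let $L,N$ be integers with $\log q\leqs cL$ and $L\log q\leqs cN$. If $E\subseteq X$ is $K_L$-invariant and $\lambda(E)\leqs q^{-\epsilon L}$, then $\Pr(\Lambda_N\in E)\leqs e^{-cL}$.}

We write $\HH$ for entropy, $\II$ for mutual information, and $\dist\in[0,1]$ for the total variation distance between laws. Pinsker's inequality says that relative entropy is at least $2\,\dist^2$.

\textbf{One digit.}
For $\Xi=\mat\beta\alpha\gamma{-\beta}$ with entries in $k$, and $a\in k$, the first row of $u_a\Xi u_a^{-1}$ is $(\beta_a,\alpha_a)$, where
$$
\alpha_a=\alpha+2a\beta-a^2\gamma,\qquad\beta_a=\beta-a\gamma.
$$
Put also $\alpha_\infty=\gamma$ and $\beta_\infty=\beta$. For $a,a'\in k$ and $d=a'-a$ we have
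\be
\alpha_{a'}=\alpha_a+2d\beta_a-d^2\gamma.
\label{taylor}
\ee
So $(\alpha_a,\beta_a,\alpha_{a'})$ determines $\Xi$ for any distinct $a,a'\in k\cup\{\infty\}$.

Now let $\Xi$ be random. Call distinct $a,a'\in k$ a \textsl{$\tau$-good pair} if, for all distinct $z,z'\in\{a,a',\infty\}$, the joint law of $(\alpha_z,\beta_z)$ and $\alpha_{z'}$ is within $\tau$ of the product of their laws. For a random element $W$ of $k$ let $\Sym(W)=\{c\in k:\dist(W+c,W)\leqs1/2\}$.\footnote{Finding a subgroup from such a symmetry set is a standard device of additive combinatorics; compare \cite[Ch.~2]{TV}.}

\textbf{Lemma 4.}
\textsl{Let $a,a'$ be a $\tau$-good pair, with $0<\tau\leqs10^{-3}$.}

\textsl{i) $V=\Sym(\gamma)$ is an additive group, and $\Sym(\alpha_a)=\Sym(\alpha_{a'})=(a'-a)^2V$.}

\textsl{ii) If $V=k$, then $\Xi$ is within $O(\tau)$ of uniform.}

\textsl{iii) If $a,a''$ and $a',a''$ are also $\tau$-good, then $a''\in a+(a'-a)k_V$, where $k_V$ is the subfield $\{c:cV\subseteq V\}$.}

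\textit{Proof}\/: (i) Let $d=a'-a$ and $f(c)=\dist(\alpha_{a'},c-d^2\gamma)$. Conditioning on $(\alpha_a,\beta_a)$ moves the laws of $\gamma$ and of $\alpha_{a'}$ by at most $\tau$ on average. So (\ref{taylor}) gives $\E f(\alpha_a+2d\beta_a)\leqs2\tau$. Hence $\alpha_{a'}$, and by symmetry $\alpha_a$, is within $2\tau$ of a translate of $-d^2\gamma$. Also $\alpha_a$ and $\beta_a$ are within $\tau$ of independent, because $\beta_a$ is a function of $(\alpha_\infty,\beta_\infty)$. Therefore $\E f(c_0-d^2\gamma)\leqs5\tau$ for some $c_0$.

Let $\varrho(c)=\dist(\gamma+c,\gamma)$, a subadditive function. By the triangle inequality $\E\varrho(\gamma-c_1)\leqs10\tau$ for some $c_1$. So $\gamma$ lies in $U=\{z:\varrho(z-c_1)\leqs100\tau\}$ with probability at least $9/10$. If $\varrho(c)\leqs3/4$, then $\gamma+c\in U$ with probability more than $1/10$. In that case $c\in U-U$, and so $\varrho(c)\leqs200\tau$. Thus $\varrho$ takes no value in $(200\tau,3/4]$, and $V$ is a group. The rest follows because $\dist(\alpha_a+d^2c,\alpha_a)$ is within $4\tau$ of $\varrho(c)$, and likewise for $a'$.

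(ii) Averaging over $c$ shows that $\gamma$ is within $200\tau$ of uniform. Then $\alpha_a$ and $\beta_a=\beta_{a'}+d\gamma$ are within $O(\tau)$ of uniform. The three variables $\alpha_a,\beta_a,\gamma$ are within $2\tau$ of independent.

(iii) Let $c=(a''-a)/(a'-a)$. By (i), $k_V$ contains $c^2$ and $(c-1)^2$. In odd characteristic we subtract these, and in characteristic $2$ we take a square root, to get $c\in k_V$.~~\Qed

\textbf{Deficiency and its slopes.}
Let $\Lambda$ be a random lattice with finitely many values, and $B$ an open subgroup of $K$. The \textsl{deficiency} of the random orbit $B\Lambda$ is its relative entropy with respect to $\lambda$:
$$
\Delta(B\Lambda)=\E\log(1/\lambda(B\Lambda))-\HH(B\Lambda)\geqs0.
$$
Conditioning on a variable $Z$ raises it on average by $\II(Z;B\Lambda)$. Choose a frame $\kappa$ of $\Lambda$ uniformly, independently of everything else given $\Lambda$. Given $B\Lambda$, the coset $B\kappa$ is uniform among $[K:B]\lambda(B\Lambda)/\lambda(K\Lambda)$ possibilities. So
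\be
\Delta(B\Lambda)=\E\log\bigl([K:B]/\lambda(K\Lambda)\bigr)-\HH(h,B\kappa),
\label{frame}
\ee
and consequently $\II(Z;B\Lambda)=\II(Z;h,B\kappa)$.

For $l\geqs1$ let $\kappa_l$ be the pair $(h,\kappa\bmod t^l)$. Write $\kappa\equiv(1+t^l\Xi_l)\tilde\kappa\bmod t^{l+1}$, where $\tilde\kappa$ is a fixed lift of $\kappa\bmod t^l$ with determinant $\omega$. Then $\Xi_l$ is a matrix over $k$ of trace zero, and $\kappa_{l+1}$ is equivalent to $(\kappa_l,\Xi_l)$. By (\ref{frame}),
\be
\begin{split}
\Delta(K_l\Lambda)&\leqs(3l+2+\E h)\log q,\\
\Delta(K_{l+1}\Lambda)-\Delta(K_l\Lambda)&=3\log q-\HH(\Xi_l\mid\kappa_l).
\end{split}
\label{incr}
\ee

Fix $L\geqs2$ and put $\eta=(\log q)/L$. We average over $l$ by
$$
\langle f_l\rangle=\frac1L\sum_{l\geqs2}(1-1/L)^{l-2}f_l.
$$
If $f_l=O(\log q)$, then $\langle f_{l\pm1}\rangle=\langle f_l\rangle+O(\eta)$. For $a\in k$ let $K_l^a=g_a^{-1}K_lg_a$. Let $K_l^\infty=g_aK_lg_a^{-1}$, which does not depend on $a$. For $a\in k\cup\{\infty\}$ define the \textsl{slope}
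$$
\sigma(a)=\langle\Delta(K_l\Lambda)-\Delta(K_l^a\Lambda)\rangle.
$$
For $a\neq a'$ put $J(a,a')=\langle\II(\alpha_a,\beta_a\,;\alpha_{a'}\mid\kappa_l)\rangle$, where the coordinates are those of $\Xi_l$. We write $\sigma_Z,J_Z$ for the same quantities computed from the conditional law given $Z$; these are functions of $Z$.

\textbf{Lemma 5.}
\textsl{i) $|\sigma(a)|\leqs\log q$.}

\textsl{ii) If $a$ is a function of $Z$, and $Z'$ takes at most $q^3$ values, then $\E\sigma_{Z,Z'}(a)=\E\sigma_Z(a)+O(\eta)$.}

\textsl{iii) If $a\neq a'$, then $\sigma(a)+\sigma(a')\geqs J(a,a')+J(a',a)-O(\eta)$.}

\textit{Proof}\/: Conjugation by $g_0$ multiplies one off-diagonal entry by $t$ and the other by $t^{-1}$. So for $l\geqs2$ we have $K_{l+1}\subset K_l^a\subset K_{l-1}$. Moreover $K_l\cap K_l^a$ is defined in $K_l/K_{l+1}$ by $\alpha_a=0$, and $K_lK_l^a$ is defined in $K_{l-1}/K_l$ by $\alpha_a=\beta_a=0$. The intersection has index $q$ in both $K_l$ and $K_l^a$, which gives (i).

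The difference in (ii) is $\langle\II(Z';K_l\Lambda\mid Z)-\II(Z';K_l^a\Lambda\mid Z)\rangle$. If $f_l$ is the first term, then $f_l\leqs3\log q$, and the second term lies between $f_{l-1}$ and $f_{l+1}$. This gives (ii).

For (iii), write $\HH[B]=\HH(h,B\kappa)$. By (\ref{frame}), $\sigma(a)=\langle\HH[K_l^a]-\HH[K_l]\rangle$. Submodularity gives $\HH[K_l^a]+\HH[K_l]\geqs\HH[K_l\cap K_l^a]+\HH[K_lK_l^a]$, that is,
$$
\HH[K_l^a]-\HH[K_l]\geqs\HH(\alpha_a(\Xi_l)\mid\kappa_l)-\HH\bigl(\Xi_{l-1}\mid(\alpha_a,\beta_a)(\Xi_{l-1}),\kappa_{l-1}\bigr).
$$
Average, and shift the index in the last term. Since $(\alpha_a,\beta_a,\alpha_{a'})$ determines $\Xi_l$,
$$
\sigma(a)\geqs\langle\HH(\alpha_a\mid\kappa_l)-\HH(\alpha_{a'}\mid\alpha_a,\beta_a,\kappa_l)\rangle-O(\eta).
$$
Now add the same inequality with $a,a'$ exchanged.~~\Qed

\textbf{The conditioned walk.}
Suppose $\Pr(\Lambda_N\in E)=e^{-b}$. For the rest of this section we condition on that event. Let $\nu_j$ be the resulting law of $x_j$ given $x_{<j}=(x_0,\ldots,x_{j-1})$, and let $b_j$ be its mean relative entropy with respect to $\mu_j$. Then $\sum_{j<N}b_j=b$ by the chain rule, and $\II(x_j;x_{<j})\leqs b_j$. Call $\nu_j$ \textsl{regular} if it is $(\delta/2)$-spread. By Pinsker's inequality this fails with probability $O(b_j)$. Conditioning multiplies probabilities by at most $e^b$, so (\ref{runs}) gives $\E h_j=O(b+1)$.

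Given $x_{<j}$, draw $a,a'$ independently from $\nu_j$, and define an event $\Omega$ of conditional probability exactly $\delta/2$, as follows. If $\nu_j$ is regular, $\Omega$ is the event that $a\neq a'$ and an independent coin of suitable bias shows heads; the probability of heads is at least $\delta/2$. Otherwise $\Omega$ is decided by a coin alone. Thus $\Omega$ is independent of $\Lambda_j$. Put $Z=(a,a',\one_\Omega)$ and $\Omega'=\Omega\cap\{a\neq a'\}$. Taking $\Lambda=\Lambda_j$, define
$$
\Delta_j=\langle\Delta(K_l\Lambda_j)\rangle,\quad
I_j=\langle\II(x_j;K_l\Lambda_{j+1})\rangle,\quad
J_j=\E\Bigl[\one_{\Omega'}\sum_{z\neq z'}J_Z(z,z')\Bigr],
$$
where $z,z'$ run over $\{a,a',\infty\}$.

\textbf{Lemma 6.}
\textsl{For $1\leqs j_0<j_1\leqs N$,}
$$
\sum_{j_0\leqs j<j_1}(I_j+J_j)\leqs\Delta_{j_0}-\Delta_{j_1}+O\bigl((j_1-j_0)\eta+(b+1)\log q\bigr).
$$

\textit{Proof}\/: Let $s_j=\E\sigma_{x_j}(x_j)$, computed for $\Lambda_j$. We have $K_l\Lambda_{j+1}=g_{x_j}K_l^{x_j}\Lambda_j$ and $K_l^\infty\Lambda_{j+1}=g_{x_j}K_l\Lambda_j$. Condition on $x_j$ and use the invariance of $\lambda$. The first identity gives
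\be
\Delta_j-\Delta_{j+1}=s_j+I_j-\langle\II(x_j;K_l\Lambda_j)\rangle\geqs s_j+I_j-b_j.
\label{step}
\ee
The two together show that $\E\sigma_{x_j}(\infty)$, computed for $\Lambda_{j+1}$, equals $-s_j$. So by Lemma~5(ii), the lattice $\Lambda_j$ has $\sigma(\infty)=-s_{j-1}+O(\eta)$.

For $\Lambda_j$ put $P=\sigma_Z(a)+\sigma_Z(a')+2\sigma_Z(\infty)$. By Lemma~5, $P\geqs-O(\eta)$ always, and $\E P=2(s_j-s_{j-1})+O(\eta)$. Conditioning on $\Omega$ does not change the law of $\Lambda_j$, so Lemma~5(ii) also gives
$$
\E[\one_\Omega\sigma_Z(\infty)]=-(\delta/2)s_{j-1}+O(\eta).
$$
On $\Omega'$, apply Lemma~5(iii) to the three pairs from $\{a,a',\infty\}$. Since $\Omega\setminus\Omega'$ has probability $O(b_j)$, we get
\begin{align*}
J_j&\leqs2\E[\one_\Omega(P-\sigma_Z(\infty))]+O(\eta+b_j\log q)\\
&\leqs4(s_j-s_{j-1})+\delta s_{j-1}+O(\eta+b_j\log q).
\end{align*}
Sum over $j$, use $|s_j|\leqs\log q$, and divide by $\delta$. This bounds $\sum J_j$ by $\sum s_j$ plus the stated error. Now sum (\ref{step}).~~\Qed

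\textit{Proof of Prop.~1}\/: Suppose it fails for some $\epsilon$. Then there is a sequence of counterexamples along which
$$
\eta\to0,\qquad b/L\to0,\qquad N/(L\log q)\to\infty.
$$
Take integers $T<N$ with $T/(L\log q)\to\infty$ so slowly that $T\eta=o(L\log q)$. By (\ref{incr}) every $\Delta_j$ is $O(L\log q)$. So by Lemma~6 the average of $I_j+J_j+b_j$ over $N-T\leqs j<N$ is $o(1)$. Fix a large integer $M$ and put $r=ML$; the rates in $o(\cdot)$ may depend on $M$. There is a time $j\in[N-T,N-r]$ with
\be
J_j+b_j+\frac1r\sum_{j\leqs i<j+r}I_i=o(1).
\label{quiet}
\ee
Take $\Lambda=\Lambda_j$ and choose $l$ uniformly from $[2,r)$. Let $\pi$ be the conditional law of $\Xi_l$, or equivalently of $\kappa_{l+1}$, given $\kappa_l$. We show that $\pi$ is nearly uniform with probability $1-o(1)$.

\textsl{Most pairs are good.} The weight of each $l\in[2,r)$ in $\langle\cdot\rangle$ is at least $c(M)/L$. So by (\ref{quiet}) and Pinsker's inequality, outside an event of probability $o(1)$, on $\Omega'$ the pair $a,a'$ is $o(1)$-good for the law of $\Xi_l$ given $(\kappa_l,Z)$. That law is within $o(1)$ of $\pi$ on average, because
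$$
\sum_l\II(Z;\Xi_l\mid\kappa_l)\leqs\HH(Z)\leqs3\log q=o(r).
$$
Hence there is $\tau\to0$ such that, with probability $1-o(1)$ over $(x_{<j},\kappa,l)$, the law $\nu_j$ is regular and
\be
(\nu_j\times\nu_j)\{(a,a'):a\neq a',\hbox{ not $\tau$-good for }\pi\}<\delta^2/12.
\label{good}
\ee

\textsl{Some translation nearly fixes $\pi$.} Let $y=\sum_{i<r}x_{j+i}t^i$. Given $x_i$, the orbit $K_{d+1}\Lambda_i$ determines $K_d\Lambda_{i+1}$. So the chain rule gives
$$
\II(x_j,\ldots,x_i;K_d\Lambda_{i+1})\leqs\II(x_i;K_d\Lambda_{i+1})+\II(x_j,\ldots,x_{i-1};K_{d+1}\Lambda_i)+b_i.
$$
Also $K_{2r}\Lambda_{j+r}$ determines $K_ru_y\Lambda_j$, since $u_y\Lambda_j=g_0^{-r}\Lambda_{j+r}$. The quantity $\II(x_i;K_d\Lambda_{i+1})$ increases with $d$, so it is $O_M(I_i)$ for $d\leqs3r$. By (\ref{quiet}) we conclude that $\II(y;K_ru_y\Lambda_j)=o(r)$. We also have $\II(y;K_r\Lambda_j)\leqs b=o(r)$.

Now $\kappa'=u_y\kappa$ is a uniformly chosen frame of $u_y\Lambda_j$. Let $\pi'$ be the law of $\kappa'_{l+1}$ given $\kappa'_l$. By the last two estimates, the chain rule and Pinsker's inequality, conditioning further on $y$ moves each of $\pi,\pi'$ by $o(1)$ on average. After this conditioning, $u_y$ carries the one law to the other. So $\E\,\dist(u_y\pi,\pi')=o(1)$.

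Given $(l,x_{<j+l},\kappa)$, the laws $\pi,\pi'$ are fixed, and $u_y\pi$ depends only on $x_{j+l}$. The law $\nu_{j+l}$ of this digit is regular with probability $1-O(b/r)$. So with probability $1-o(1)$, two different values of $x_{j+l}$ give $\dist(u_y\pi,\pi')\leqs1/4$. Adding their difference to $\alpha$ then moves $\pi$ by at most $1/2$. Thus under $\pi$ we have $\Sym(\alpha_a)\neq0$ for every $a\in k$.

\textsl{Conclusion.} Suppose that both of these likely events hold. By regularity and (\ref{good}) there is a good pair, so Lemma~4 applies, and $V\neq0$. If $V\neq k$, then $k_V$ is a proper subfield. By regularity, the triples with $a\neq a'$ and $a''\notin a+(a'-a)k_V$ then have $\nu_j^3$-measure at least $\delta^2/4$. By (\ref{good}) one of them has all three pairs good, contradicting Lemma~4(iii). So $V=k$, and $\pi$ is within $O(\tau)$ of uniform.

A law on $q^3$ points within $o(1)$ of uniform has entropy $(3-o(1))\log q$. So (\ref{incr}) gives $\Delta(K_r\Lambda_j)=o(L\log q)$, and then
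$$
\Delta_j\leqs\Delta(K_r\Lambda_j)+3\langle\max(l-r,0)\rangle\log q\leqs(o(1)+O(e^{-M}))L\log q.
$$
By Lemma~6 and the choice of $T$, the same bound holds for $\Delta_N$. But $\Lambda_N\in E$, so $\Delta(K_l\Lambda_N)\geqs\epsilon L\log q$ for all $l\geqs L$. Hence $\Delta_N\geqs(\epsilon/3)L\log q$. For large $M$ this is a contradiction.~~\Qed\,\Qed

\vspace*{2ex}
{\large\bf Fourier transform in the last digits}

\textbf{Flat test functions.}
We return to the unconditioned walk. Let $\phi_0,\ldots,\phi_n$ be complex functions of $(h,e)$, bounded by $1$ in absolute value. Call the family \textsl{balanced} if $\phi_n(h,\infty)=0$ and $\sum_{e\in k}\phi_n(h,e)=0$ for all $h$. Put $N=n+1$, and write the product of the last $l$ functions as
$$
f_l(\Lambda,y)=\prod_{i=0}^{l-1}\phi_{N-l+i}\bigl(h_i(\Lambda,y),e_i(\Lambda,y)\bigr).
$$
This depends on $y$ only mod $t^l$. Fix an integer $s$ and a nontrivial additive character $\psi_0$ of $k$, and let $\psi(z)=\psi_0(z_{s-1})$. The characters of $\OO/t^s$ are the maps $z\mapsto\psi(\xi z)$. Below, $\xi$ runs over the \textit{units} of $\OO/t^s$, and $\E_z$ is the uniform average over $\OO/t^s$. Call the family \textsl{$s$-flat} if
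\be
|\E_zf_s(\Lambda,z)\psi(\xi z)|\leqs q^{-s/60}
\label{flat}
\ee
for all $\Lambda$ and $\xi$. At small heights this is automatic.\footnote{The proof compares the derivatives of pairs of inverse branches, an idea familiar from Dolgopyat's work \cite{Dolgopyat}.}

\textbf{Lemma 7.}
\textsl{If $s$ exceeds an absolute constant, then (\ref{flat}) holds whenever $h(\Lambda)\leqs s/26$.}

\textit{Proof}\/: Let $h=h(\Lambda)$ and $r=\lfloor s/13\rfloor$. Write $z=y+t^rw$, where $y$ has $r$ digits. The lattices $g_{y,r}\Lambda$ lie in at most $(h+r+1)q^3$ orbits of $K_1$. Consider the $y$ belonging to one orbit, say $g_{y,r}\Lambda=\kappa_y\Lambda^*$ with $\kappa_y\in K_1$. Substitute $\kappa_yw$ for $w$. By Lemma~1(ii) these $y$ contribute
$$
q^{-r}\,\E_w\Bigl[f_{s-r}(\Lambda^*,w)\sum_y\zeta_y\,\psi(\xi t^r\kappa_yw)\Bigr],\qquad|\zeta_y|\leqs1,
$$
with $w$ uniform in $\OO$. By Cauchy--Schwarz this has absolute value at most
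\be
q^{-r}\Bigl(\sum_{y,y'}\bigl|\E_w\psi(\xi t^r(\kappa_yw-\kappa_{y'}w))\bigr|\Bigr)^{1/2}.
\label{cs}
\ee

Suppose first that $\kappa_y,\kappa_{y'}$ have the same second row mod $t^{2r}$. Then $g_0^{-r}\kappa_{y'}\kappa_y^{-1}g_0^r\in K_r$. So $g_{y',r}^{-1}\kappa_{y'}\kappa_y^{-1}g_{y,r}$ lies in $K$, is congruent to $u_{y-y'}$ mod $t^r$, and fixes $\Lambda$. For each $y$ there are therefore at most $q^{h+3}$ such $y'$.

For any other pair let $\ell(w),\ell'(w)$ be the denominators of the two fractional linear maps. Some coefficient of $\ell-\ell'$ is nonzero mod $t^{2r}$. So $|\ell(w)-\ell'(w)|>q^{-3r}$ outside a set of $w$ of measure at most $q^{-r}$. Outside that set, the derivative $\ell^{-2}-\ell'^{-2}$ of $\varphi(w)=\kappa_yw-\kappa_{y'}w$ has absolute value
$$
|\ell-\ell'|\,|\ell+\ell'|\geqs|\ell-\ell'|^2>q^{-6r},
$$
in any characteristic. Replace $w$ by $w+w'$, with $w'$ uniform in $t^{\lceil(s-r)/2\rceil}\OO$. Then $\varphi(w+w')\equiv\varphi(w)+\varphi'(w)w'\bmod t^{s-r}$. Since $\lfloor(s-r)/2\rfloor\geqs6r$, the average of the character over $w'$ vanishes for these $w$. So the pair contributes at most $q^{-r}$ to the sum in (\ref{cs}).

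Summing over orbits gives at most $\sqrt2\,(h+r+1)q^{(h-r+9)/2}$. This is $O(sq^{5-s/52})$, which suffices for large $s$.~~\Qed

\textbf{Contraction.}
A random perturbation makes each Fourier coefficient likely to shrink. When many frequencies are present, the chance that their sum fails to shrink is a power of $q^{-s}$, which is what Prop.~1 requires. Put $\theta=1/200$.

\textbf{Lemma 8.}
\textsl{There is $c_1>0$ such that the following holds for $s\geqs C$. Let $y\in\OO/t^s$ have independent $\delta$-spread digits. Let $|c_{y,\xi}|\leqs1$ and $S=\sum_\xi\E_y|c_{y,\xi}|^{1+\theta}$. Then for all but a fraction $q^{-s/400}$ of $(\alpha,\beta,\gamma)\in(\OO/t^s)^3$, the polynomial $v(y)=\alpha+2\beta y-\gamma y^2$ satisfies}
$$
\sum_\xi\bigl|\E_yc_{y,\xi}\psi(\xi v(y))\bigr|^{1+\theta}\leqs e^{-c_1s}S+q^{\theta s}.
$$

\textit{Proof}\/: The left side is at most $S$, so we may assume $S>q^{\theta s}$. Let $n_\xi=\E_y|c_{y,\xi}|^{1+\theta}\leqs1$, and discard the $\xi$ with $n_\xi=0$. Put $b_{y,\xi}=c_{y,\xi}n_\xi^{-1/(1+\theta)}$ and $z_\xi=\E_yb_{y,\xi}\psi(\xi v(y))$. Then $|z_\xi|\leqs1$, so the left side is at most $\sum n_\xi|z_\xi|$.

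Let $r=\lfloor s/1600\rfloor$ and $\rho=(1-\delta)^r\geqs q^{-r}$. Replace $b_{y,\xi}$ by zero wherever $|b_{y,\xi}|>\rho^{-1/4}$. This changes each $z_\xi$ by at most $\rho^{\theta/4}$. Now expand $S^{-1}\sum n_\xi|z_\xi|^2$ as an average over independent $y,y'$. The pairs with $y\equiv y'\bmod t^r$ have probability at most $\rho$, so they contribute at most $\rho^{1/2}$. Let $W$ be the contribution of the other pairs.

For one of those pairs, $\psi(\xi(v(y)-v(y')))$ is a character of $(\beta,\gamma)$. It determines $2\xi(y-y')$ and $\xi(y^2-y'^2)$, and hence $\xi(y-y')^2$. So at most $q^{2r}$ values of $\xi$ give the same character. By orthogonality, and Minkowski's inequality over $(y,y')$,
$$
\E|W|^2\leqs q^{2r}\rho^{-1}S^{-2}\sum_\xi n_\xi^2\leqs q^{2r}\rho^{-1}/S.
$$
Thus $|W|\leqs\rho^{1/2}$ except with probability at most $q^{4r}/S\leqs q^{-s/400}$. In that case Cauchy--Schwarz bounds the original sum by $(\rho^{\theta/4}+\sqrt2\,\rho^{1/4})S$.~~\Qed

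\textbf{Proposition 2.}
\textsl{If $s\geqs C$ and $n\geqs Cs\log^2q$, then every balanced $s$-flat family satisfies $|\E f_N(\Lambda_0,x)|\leqs q^{-s/200}$.}

\textit{Proof}\/: For $s\leqs l\leqs N$ let $y$ have independent digits with laws $\mu_{N-l},\ldots,\mu_{N-1}$, and put
$$
\Phi_l^\xi(\Lambda)=q^{s/60}\,\E_y\E_zf_l(\Lambda,y+t^{l-s}z)\psi(-\xi z),\qquad S_l=\sum_\xi|\Phi_l^\xi|^{1+\theta}.
$$
Flatness gives $|\Phi_l^\xi|\leqs1$, so $S_l\leqs q^s$. Since the family is balanced, the coefficients at nonunits vanish. So Fourier inversion gives
\be
\E_yf_l(\Lambda,y)=q^{-s/60}\sum_\xi\Phi_l^\xi(\Lambda).
\label{inv}
\ee

Let $l\geqs2s$ and $\kappa\in K_{l-s}$. Write $\kappa\equiv1+t^{l-s}\mat\beta\alpha\gamma{-\beta}\bmod t^l$. If $\kappa$ is uniform, so is $(\alpha,\beta,\gamma)$. We have $\kappa y\equiv y+t^{l-s}v(y)\bmod t^l$, where $v(y)$ is as in Lemma~8 and depends only on the first $s$ digits of $y$. By Lemma~1(ii), replacing $\Lambda$ by $\kappa^{-1}\Lambda$ therefore multiplies the inner average $\E_z$ by $\psi(\xi v(y))$. Hence
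\be
\Phi_l^\xi(\kappa^{-1}\Lambda)=\E_y\bigl[\psi(\xi v(y))\,\zeta_y\,\Phi_{l-s}^\xi(g_{y,s}\Lambda)\bigr],
\label{phase}
\ee
where $\zeta_y$ is the product of the first $s$ factors of $f_l(\Lambda,y)$. The same argument, with the first $i$ digits fixed and the first $i$ factors omitted, shows that
\be
S_{l-i}(g_{y,i}\kappa^{-1}\Lambda)=S_{l-i}(g_{y,i}\Lambda)\qquad(s\leqs i\leqs l-s).
\label{later}
\ee
By (\ref{phase}) with $\kappa=1$, we always have $S_l(\Lambda)\leqs\E_yS_{l-s}(g_{y,s}\Lambda)$. Let $B_l$ be the set of $\Lambda$ with
$$
S_l(\Lambda)>e^{-c_1s}\,\E_yS_{l-s}(g_{y,s}\Lambda)+q^{\theta s}.
$$
By (\ref{phase}), (\ref{later}) and Lemma~8, $B_l$ occupies at most a fraction $q^{-s/400}$ of each $K_{l-s}$-orbit.

Let $M=\lceil C_1\log q\rceil$ and $L=(M+1)s$, with $C_1$ to be chosen. For fixed $y$ consider the sets
$$
E_{y,i}=\{\Lambda:g_{y,is}\Lambda\in B_{L-is}\}\qquad(0\leqs i<M).
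$$
They are $K_L$-invariant, by (\ref{phase}) and (\ref{later}). The group $g_{y,is}^{-1}K_{L-(i+1)s}\,g_{y,is}$ preserves $E_{y,i'}$ for all $i'>i$, by (\ref{later}), and $E_{y,i}$ occupies at most a fraction $q^{-s/400}$ of each of its orbits. By induction, an intersection of $d$ of these sets has measure at most $q^{-ds/400}$. Let $E_y$ be the set of lattices lying in at least half of them. For large $s$,
$$
\lambda(E_y)\leqs2^Mq^{-Ms/800}\leqs q^{-L/2000}.
$$
Once $C_1$ is fixed and $C$ is large, Prop.~1 applies at time $N-L$ with $\epsilon=1/2000$. It gives $\Pr(\Lambda_{N-L}\in E_y)\leqs e^{-cL}$ for every $y$, with $c$ independent of $C_1$.

Iterating the two bounds on $S_l$ gives
$$
S_L(\Lambda)\leqs q^s\,\E_y\exp\bigl(-c_1s\,\#\{i:\Lambda\notin E_{y,i}\}\bigr)+Mq^{\theta s}.
$$
So if $C_1$ is large enough,
$$
\E S_L(\Lambda_{N-L})\leqs q^s(e^{-c_1sM/2}+e^{-cL})+Mq^{\theta s}\leqs2+Mq^{\theta s}.
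$$
Finally $u\leqs q^{-s}+q^{\theta s}u^{1+\theta}$ for $u\geqs0$. Conditioning on $x_{<N-L}$ and using (\ref{inv}), we obtain
$$
|\E f_N(\Lambda_0,x)|\leqs q^{-s/60}\bigl(1+q^{\theta s}\,\E S_L(\Lambda_{N-L})\bigr)\leqs(M+3)q^{-s/150}.
$$
This is at most $q^{-s/200}$ for large $s$.~~\Qed\,\Qed

We can now drop the flatness hypothesis. Note that $n\geqs C\log^2q$ implies $n/\log q\geqs\sqrt{Cn}$. So for large $C$, factors polynomial in $n$ can be absorbed into $e^{-cn/\log q}$ by decreasing $c$.

\textbf{Theorem 1.}
\textsl{If $n\geqs C\log^2q$, then every balanced family satisfies}
$$
\Bigl|\E\prod_{j=0}^n\phi_j(h_j,e_j)\Bigr|\leqs e^{-cn/\log q}.
$$

\textit{Proof}\/: Let $s=\lfloor c_2n/\log^2q\rfloor$. Choose $c_2$ so small that $52s\leqs n/4$ and that Prop.~2 applies, with $s$ or $52s$, to families ending at any time $j\geqs n/4$.

First consider the family ending at time $j$ in which $\phi_j(d,e)=\one_{e=0}-1/q$ for one $d\geqs1$ and all $e\in k$, with $\phi_j=0$ elsewhere and all earlier functions equal to $1$. It is balanced, and its expectation is
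\be
\Pr R(j+1,d+1)-q^{-1}\Pr R(j,d).
\label{diff}
\ee
Suppose $d\geqs s$. By Lemma~1(i), $f_s(\Lambda,z)\neq0$ forces $e_i(\Lambda,z)=0$ for all $i<s-1$, which determines all but the last digit of $z$. So the left side of (\ref{flat}) is at most $2q^{-s}$, and the family is $s$-flat. Thus (\ref{diff}) is at most $q^{-s/200}$. Using this $s$ times gives $\Pr R(j,d)\leqs3q^{-s/200}$ for $j\geqs n/2$ and $d\geqs2s$. Insert this bound in the terms $i\leqs n/4$ of (\ref{runs}), and the bound of Lemma~2 in the others. We get
$$
\Pr(h_{N-52s}>2s)\leqs e^{-cn/\log q}.
$$

Now take any balanced family. At the cost of this error we may multiply $\phi_{N-52s}$ by $\one_{h\leqs2s}$. By Lemma~7 the new family is $52s$-flat, and Prop.~2 applies.~~\Qed\,\Qed

\vspace*{2ex}
{\large\bf The rank and the determinant}

\textbf{Theorem 2.}
\textsl{For each $\delta$ there are $c,C>0$ with the following property. Let $k$ be any field of $q$ elements, let $n\geqs C\log^2q$, and let $x_0,\ldots,x_n\in k$ be independent with $\delta$-spread distributions. Then (\ref{main1}) holds for all $0\leqs m\leqs(n+1)/2$, and (\ref{main2}) holds if $n=2m$.}

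\textit{Proof}\/: Write $\varepsilon=e^{-cn/\log q}$. By Thm.~1, (\ref{diff}) is $O(\varepsilon)$ for all $d\geqs1$ and $j\geqs n/4$. Compare two sums (\ref{runs}) term by term, using Lemma~2 for the terms $i>n/4$. For $j\geqs n/2$ and $d\geqs1$ with $d\equiv h_0+j\bmod2$, we find
$$
\Pr(h_{j+1}\geqs d+1)=q^{-1}\Pr(h_j\geqs d)+O(\varepsilon).
$$
An odd height is always at least $1$. So induction gives
\be
\Pr(h_{n+1}\geqs d)=q^{1-d}+O(\varepsilon)\qquad(d\geqs1,\ d\equiv h_0+n+1\bmod2)
\label{law}
\ee
when $d\leqs n/2$. For larger $d$, both the probability and $q^{1-d}$ are $O(\varepsilon)$. Lemma~3 now gives (\ref{main1}), and with it the case $a=0$ of (\ref{main2}).

Let $n=2m$. For a nontrivial character $\chi$ of $k^*$, extended by $\chi(0)=0$, put $T_i=\E\chi(D_i)$. By orthogonality of characters it remains to show that $T_m=O(\varepsilon)$. Let $m/2\leqs i\leqs m$. Split according to the last factor in (\ref{det}):
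$$
T_i=\sum_{d=1}^{i+1}\pm\E\bigl[\chi(D_{i-d})\,\one_{R(j,d)}\,\chi(e_j)^d\bigr],\qquad j=2i+1-d.
$$
The terms with $d>i/2$ total $O(\varepsilon)$ by Lemma~2. In each other term, $\chi(D_{i-d})$ is a product of functions of the pairs $(h_l,e_l)$ with $l\leqs j-d$, by Lemma~3. So by Thm.~1 we may replace $\chi(e_j)^d$ by its uniform average over $k$, with error $O(\varepsilon)$. That average is $0$ or $1-1/q$, and it is $0$ for $d=1$. In the same way we may replace $\one_{R(j,d)}$ by $q^{-1}\one_{R(j-1,d-1)}$, and so on down to $q^{1-d}\one_{R(j-d+1,1)}$. This last event holds whenever $D_{i-d}\neq0$. Hence
$$
|T_i|\leqs\sum_{2\leqs d\leqs i/2}(1-1/q)q^{1-d}\,|T_{i-d}|+C\varepsilon.
$$
The coefficients sum to at most $1/2$. After multiplication by $(10/9)^d$ they sum to less than $1$. By induction $|T_i|\leqs2C\varepsilon+(9/10)^{i-m/2}$ for all $i\leqs m$, this being trivial for $i\leqs m/2$.~~\Qed\,\Qed

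\textbf{Corollary.}
\textsl{Let the $x_i$ be independent copies of a nonconstant random variable with values in $\Z$, or in any finitely generated subring of $\C$. Then $\Pr(D_m=0)=O(e^{-c\sqrt m})$, with constants depending on the distribution.}

\textit{Proof}\/: Choose two atoms $a,a'$, and take $\delta$ to be the smaller of their masses. Adjoin $1/(a-a')$ to the ring. By the Nullstellensatz the new ring has a homomorphism to a number field. By the prime ideal theorem it then maps onto $\Z/p\Z$ for some prime $p\in[P,2P]$, for every large $P$. The reduced distribution is $\delta$-spread. Take $\log P$ to be a small multiple of $\sqrt m$. Then Thm.~2 applies, and $\Pr(D_m=0)\leqs1/p+e^{-cm/\log p}$.~~\Qed

\textbf{Distributions on affine subfields.}
Let $\mu$ be any distribution on $k$ with two distinct atoms $a$ and $a+b$. Let $k_0$ be the subfield generated by the $(x-a)/b$ with $\mu(x)>0$, and let $q_0=\#k_0$. Then $a+bk_0$ is the smallest affine subfield that carries $\mu$.

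\textbf{Theorem 3.}
\textsl{If all $\mu_i=\mu$ and $2\leqs2m\leqs n$, then, with constants depending on $\mu$,}
$$
\Pi_m=O(e^{-cn})+\begin{cases}q_0^{2m-n-1}&\hbox{if }a\in bk_0,\\ q_0^{2m-n-2}&\hbox{if }a\notin bk_0.\end{cases}
$$

\textit{Proof}\/: Put $y_i=(x_i-a)/b$. An affine subfield containing $0$ and $1$ is a subfield, so the $y_i$ are $\delta$-spread on $k_0$ for some $\delta$. We need the probability that $(y_i+a/b)\in H_m$. This is a rank condition, and so is unaffected by field extension. If $a/b\in k_0$, apply Thm.~2 over $k_0$.

Suppose $a/b\notin k_0$. We claim that $(y_i+a/b)\in H_m$ if and only if $(y_i)$ satisfies a recursion (\ref{rec}) over $k_0$ with $\sum a_i=0$. Such a recursion kills constants, so the condition is sufficient. Conversely, the maximal minors of the Hankel matrix of $(y_i+z)$ are polynomials in $z$ over $k_0$ of degree at most $1$. If they vanish at $a/b$, they vanish identically. Then $(y_i)$ and $(y_i+1)$ both satisfy recursions of degree $m$ over $k_0$. The product of these recursions has degree $2m\leqs n$ and kills the constant sequence $1$. So one factor has coefficient sum zero, and that factor kills $(y_i)$. This proves the claim.

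Now run the walk over $k_0$ with digits $y_i$, taking $\omega=1-t$ and $\Lambda_0=t^{-1}A\oplus(t^{-1}-1)A$. This lattice has height $0$, and the shortest vectors of $g_{y,n+1}\Lambda_0$ have norm $q_0^{(n+3-h_{n+1})/2}$. As in Lemma~3, the required recursion exists exactly when $h_{n+1}\geqs n+3-2m$. Apply (\ref{law}), which was proved for every $\Lambda_0$ of height at most $1$.~~\Qed\,\Qed

Thus $\Pr(D_m=0)\to1/q$ exactly when $k_0=k$, or when $[k:k_0]=2$ and $a\notin bk_0$. For fixed $n-2m\geqs1$, the limit of $\Pi_m$ is $q^{2m-n-1}$ only when $k_0=k$. So for a fixed common distribution, being $\delta$-spread for some $\delta$ is necessary as well as sufficient for (\ref{main1}).

\vspace*{2ex}
{\large\bf Open questions}

\textbf{An error term independent of $q$?}
The natural strengthening of Thm.~2 would have error $O(e^{-cn})$ for all finite fields at once. It would make the bound in the Corollary exponential. We have not been able to prove it. Our argument spreads the walk over nearly $q^{3L}$ orbits of $K_L$ in order to gain a factor $e^{-cL}$. A sequence with two-valued entries carries only $n+1$ bits, which forces $L=O(n/\log q)$. So a different method seems to be needed to improve on $n/\log q$, or on $\sqrt m$.

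\textbf{How far from square?}
For $q$ prime and $\mu$ uniform on $\{0,1\}$, the relation $\Pi_m\sim q^{2m-n-1}$ holds when $n+1-2m\leqs cn/\log^2q$, by Thm.~2. It fails when $n+1-2m\geqs Cn/\log q$, because $\Pi_m\geqs2^{-n-1}$. Where between these is the threshold?

\end{document}
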